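# Minimal thinness in a half-space without the boundary Harnack principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Song and Vondraček proved that the Beurling–Dahlberg and Burdzy tests for minimal thinness in a half-space hold unchanged for a class of subordinate Brownian motions. We give a short, self-contained proof under a weaker hypothesis. It uses no Harnack inequality, boundary Harnack principle, previously known Green function estimate, Martin representation, capacity or Whitney decomposition. The proof identifies the Martin kernel with a Wiener–Hopf factor. The tests do not depend on the process because $\int_0^\infty p_t(x)\,dt/t$ is comparable to $|x|^{-d}$ near the origin for every process in the class.

## 1. Introduction

Let $d\ge2$, $H=\{x=(\tilde x,x_d)\in\mathbb R^d:x_d>0\}$ and $e_d=(\tilde 0,1)$. Let $X$ be a symmetric Lévy process in $\mathbb R^d$, and let $\tau$ be its exit time from $H$. The Green function $G(x,y)$ is the density of $\mathbb E_x\int_0^\tau 1_{\{X_t\in dy\}}dt$, in the version that is continuous in $y\in H\setminus\{x\}$. The Martin kernel at the origin is
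$$M(x)=\lim_{H\ni y\to0}\frac{G(x,y)}{G(e_d,y)}.$$
For a Borel set $A\subset H$, put
$$T_A=\inf\{t>0:X_t\in A\},\qquad P_Au(x)=\mathbb E_x[u(X_{T_A});\,T_A<\tau].$$
As in [10], $A$ is *minimally thin at $0$* if $P_AM\ne M$. Equivalently, the $M$-conditioned process avoids $A$ with positive probability from some starting point.

A subordinate Brownian motion has characteristic exponent $\phi(|\xi|^2)$, where $\phi$ is the Laplace exponent of a subordinator. Our only assumption on $\phi$ is
$$\liminf_{\lambda\to\infty}\frac{\phi(K\lambda)}{\phi(\lambda)}>1\quad\text{for some }K>1.\tag{S}$$

**Theorem.** *Let $X$ be a subordinate Brownian motion in $\mathbb R^d$, $d\ge2$, satisfying* (S). *Then the limit $M$ exists, and the following hold.*

(a) *If $A\subset H$ is Borel and $\int_{A\cap B(0,1)}|x|^{-d}dx=\infty$, then $A$ is not minimally thin at $0$.*

(b) *Let $f:\mathbb R^{d-1}\to[0,\infty)$ be Lipschitz. The set $A=\{x:0<x_d\le f(\tilde x)\}$ is minimally thin at $0$ if and only if*
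$$\int_{|\tilde x|<1}f(\tilde x)\,|\tilde x|^{-d}\,d\tilde x<\infty.$$

### Previous results

For Brownian motion, (a) is due to Beurling [2] for $d=2$ and Dahlberg [4] for $d\ge3$. Part (b) is due to Burdzy [3], and Gardiner [6] gave a short proof based on (a).

Kim, Song and Vondraček [10, Theorems 4.3 and 4.4] proved (a) and (b) under their hypothesis (H). It requires $\phi$ to be a complete Bernstein function with $\phi(\lambda)\asymp\lambda^{\alpha/2}\ell(\lambda)$ at infinity, where $0<\alpha\le2$ and $\ell$ is slowly varying. It imposes further conditions when $d=2$ or $\alpha=2$. Under (H), the lower limit in (S) is at least $cK^{\alpha/2}$ with $c$ independent of $K$. So **(H) implies (S), and the Theorem contains both results in full.**

The proof in [10] starts from the boundary Harnack principle and the sharp Green function estimates in $C^{1,1}$ domains [8, 9]. It then identifies the finite minimal Martin boundary, represents excessive functions, and extends a weak-type theorem of Sjögren [13].

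A second proof [11] treats purely discontinuous processes in much more general domains. It again rests on the boundary Harnack principle. Following Aikawa [1], it then uses a Wiener criterion, a Hardy inequality and quasi-additivity of capacity.

### What is new

The proof below replaces all of these tools, including the results imported from [8, 9], by two arguments.

1. The Wiener–Hopf factor $U$ of $X$ satisfies two convolution relations. They directly give sharp bounds for $U$, and then the identity $M=U/U(e_d)$.
2. If $A$ satisfies the condition in (a), then $U$ is a dominated limit of potentials of functions supported in $A$. Hence $P_AU=U$, and no zero–one law is needed.

Beyond standard analysis, we use only the strong Markov property and the exponential and Mecke formulas for Poisson processes. The Theorem also covers cases outside both [10] and [11]. Examples are $\phi(\lambda)=\lambda+\sqrt\lambda$ for $d=2$, and $\phi(\lambda)=\lambda/\log(1+\lambda)-1$ for all $d\ge2$.

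Several ingredients are known. The factorization in Lemma 2 is the half-space form of Spitzer's half-line formula; see Tamura and Tanaka [14]. We include a proof by the classical Wiener–Hopf argument. Related convolution recursions, in the time variable, are used for random walks in [15, 5]. Restricting a measure of finite energy to a set where its potential is bounded is a classical device of potential theory. The deduction of one half of (b) from (a) is Gardiner's [6].

Constants $c,C>0$ may change from line to line. They depend only on $X$ and $d$ unless indicated otherwise.

## 2. The one estimate needed on the process

Let $p_t$ be the density of $X_t-X_0$, and put
$$N(x)=\int_0^\infty p_t(x)\,\frac{dt}{t}.$$
We will use Frullani's formula $\int_0^\infty(e^{-at}-e^{-bt})\,dt/t=\log(b/a)$.

**Lemma 1.** *Under* (S), *the densities $p_t$ exist, and for every $R>0$,*
$$N(x)\le C|x|^{-d}\quad(x\ne0),\qquad N(x)\ge c_R|x|^{-d}\quad(0<|x|\le R).\tag{1}$$

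*Proof.* By (S), $\phi$ is unbounded, so the subordinator is almost surely positive at each time $t>0$. Thus $p_t$ exists and is a mixture of centred isotropic Gaussian densities. In particular, $N$ is a positive nonincreasing function of $|x|$.

Let $\xi$ be a standard Gaussian vector. Then $\int e^{-|x|^2/(2r^2)}p_t(x)\,dx=\mathbb E e^{-t\phi(|\xi|^2/r^2)}$. For $L>1$, Frullani's formula gives
$$J(r,L):=\int\Big(e^{-|x|^2/(2L^2r^2)}-e^{-|x|^2/(2r^2)}\Big)N(x)\,dx=\mathbb E\log\frac{\phi(|\xi|^2/r^2)}{\phi(|\xi|^2/(Lr)^2)}.$$
Concavity of $\phi$ gives $J(r,2)\le\log4$. Integrating only over $|x|<r$ gives $J(r,2)\ge cr^dN(re_d)$. This proves the upper bound.

The bracket in $J$ is at most $|x|^2/r^2$, and also at most $e^{-|x|^2/(2L^2r^2)}$. By the upper bound for $N$, the regions $|x|<r$ and $|x|>Lr$ therefore contribute at most a constant $C_0$ independent of $r$ and $L$. Hence
$$J(r,L)\le C_0+|B(0,Lr)|\,N(re_d).$$
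Take $L^2=K^n$ with $n$ large. Iterating (S) and using Fatou's lemma, we get $\liminf_{r\to0}J(r,L)>C_0+1$. So $N(re_d)\ge cr^{-d}$ for small $r$. Positivity and monotonicity of $N$ extend this to $r\le R$. ∎

From now on we use only that $X$ is a symmetric Lévy process with densities satisfying (1). The Theorem therefore holds for every such process.

Let $\psi$ be the characteristic exponent of $X$. Since densities exist, the continuous function $\psi$ is positive off $0$ and tends to infinity. Together with the general inequality $\psi(2\xi)\le4\psi(\xi)$, this gives
$$\psi(\xi)\ge c\min(|\xi|^2,1).\tag{2}$$

## 3. Factorization of the Green function

**Lemma 2.** *There is a nonzero function $U\ge0$, vanishing off $H$, with the following properties.*

(i) *$V(h):=\int_{z_d<h}U(z)\,dz$ is finite for every $h>0$.*

(ii) *For almost every $x\in H$,*
$$x_dU(x)=\int_H z_dN(z)U(x-z)\,dz,\qquad |x|U(x)\le\int_H|z|N(z)U(x-z)\,dz.\tag{3}$$

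(iii) *For every $x\in H$, the measure $\mathbb E_x\int_0^\tau1_{\{X_t\in dy\}}dt$ has density*
$$G(x,y)=\int_HU(x-w)U(y-w)\,dw.\tag{4}$$

(iv) *The function $v(x):=V(x_d)$ satisfies $P_Av\le v$ for every Borel set $A\subset H$.*

Lemma 3 will show that (4) is the continuous version of the density.

*Proof.* **Construction.** For $q>0$, let $N_q=\int_0^\infty e^{-qt}p_t\,dt/t$. Frullani's formula gives
$$\int(1-\cos\xi\cdot z)N_q(z)\,dz=\log\big(1+\psi(\xi)/q\big).\tag{5}$$
Averaging over $|\xi|<1$ shows that $N_q$ is integrable on $\{|z|>1\}$. With (1), this gives $\int\min(1,|z|)N_q(z)\,dz<\infty$. By symmetry $\int_Hp_t=1/2$, so $\int_HN_q=\infty$.

Consequently, the points of a Poisson process $\Pi$ on $H$ with intensity $N_q$ have an absolutely convergent sum $Y\in H$. Define the measure $U_q$ to be $q^{-1/2}$ times the law of $Y$. By the exponential formula, symmetry and (5),
$$\widehat U_q(\xi)=q^{-1/2}\exp\Big(-\int_H(1-e^{i\xi\cdot z})N_q(z)\,dz\Big),\qquad|\widehat U_q|^2=\frac1{q+\psi}.\tag{6}$$

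The Mecke formula [12, Theorem 4.1] gives, for Borel functions $a,b\ge0$,
$$\mathbb E\Big[b(Y)\sum_{z\in\Pi}a(z)\Big]=\int_Ha(z)\,\mathbb E[b(Y+z)]\,N_q(z)\,dz.$$
Take $a(z)=z_d$. Since $\sum z_d=Y_d>0$, we see that $U_q$ has a density, also written $U_q$. It satisfies the identity in (3) with $N_q$ in place of $N$. Taking $a(z)=|z|$ and using $|Y|\le\sum|z|$ gives the corresponding inequality.

Lowering $q$ to $q'$ adds to $\Pi$ an independent Poisson process whose intensity has total mass $\int_H(N_{q'}-N_q)=\frac12\log(q/q')$. This process is empty with probability $\sqrt{q'/q}$. Hence $U_{q'}\ge U_q$ almost everywhere. Define $U$ as the increasing limit of $U_q$ along $q=1/n$. Monotone convergence gives (ii).

**Proof of (i).** Let $\Theta$ be a standard Cauchy variable, so that $\mathbb E\cos(\Theta z_d)=e^{-|z_d|}$. By the exponential formula, symmetry and (5),
$$\int e^{-z_d}U_q(z)\,dz=q^{-1/2}\exp\Big(-\int_H(1-e^{-z_d})N_q(z)\,dz\Big)=\exp\Big(-\tfrac12\mathbb E\log\big(q+\psi(\Theta e_d)\big)\Big).$$
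By (2), this stays bounded as $q\to0$.

**Proof of (iii).** Fix $x\in H$ and $q>0$. By (6), the resolvent density of $X$ from $z$ to $y$ is $\int_{\mathbb R^d}U_q(z-w)U_q(y-w)\,dw$. By the strong Markov property at $\tau$, the measure $\mathbb E_x\int_0^\tau e^{-qt}1_{\{X_t\in dy\}}dt$ therefore has density $\sigma*U_q$, where
$$\sigma(w)=U_q(x-w)-\mathbb E_x\big[e^{-q\tau}U_q(X_\tau-w)\big],\qquad\sigma\in L^1(\mathbb R^d).$$
Since $X_\tau\notin H$, we have $\sigma(w)=U_q(x-w)$ on $H$. We claim that $\sigma_-:=\sigma1_{H^c}$ is zero.

Both $\sigma*U_q$ and $(\sigma1_H)*U_q$ vanish almost everywhere off $H$. Hence so does $\gamma:=\sigma_-*U_q$. Fix $\tilde\xi$, and consider the identity
$$\widehat{\sigma_-}(\tilde\xi,\zeta)=\widehat\gamma(\tilde\xi,\zeta)\big/\widehat U_q(\tilde\xi,\zeta),\qquad\zeta\in\mathbb R.$$
The left side extends to a bounded holomorphic function on $\operatorname{Im}\zeta<0$, and $\widehat\gamma$ does so on $\operatorname{Im}\zeta>0$. The integral in (6) is also holomorphic on $\operatorname{Im}\zeta>0$. By (1), its modulus there is at most
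$$\int_H\min\big(2,(|\tilde\xi|+|\zeta|)|z|\big)N_q(z)\,dz\le C_{q,\tilde\xi}\log(2+|\zeta|).$$
All these extensions are continuous up to the real axis. The two sides thus join to form an entire function of polynomial growth, which is a polynomial. It tends to $0$ along the real axis by the Riemann–Lebesgue lemma, so it is zero. This proves the claim.

The discounted occupation density is therefore $\int_HU_q(x-w)U_q(y-w)\,dw$. Letting $q\downarrow0$ gives (iii).

**Proof of (iv).** Integrating the last density in $y$ gives
$$v_q(x):=\int_{z_d<x_d}U_q(z)\,dz=\sqrt q\;\mathbb E_x\int_0^\tau e^{-qt}dt.$$
By the strong Markov property, $\mathbb E_x[e^{-qT_A}v_q(X_{T_A});T_A<\tau]\le v_q(x)$. Let $q\downarrow0$. ∎

## 4. The factor $U$ is the Martin kernel

If $|z|>r$, then $|z|\ge(r+|\tilde z|)/2$. Integrating in $\tilde z$ gives
$$\int_{0<z_d<h,\ |z|>r}|z|^{-d}\,dz\le Ch/r.\tag{7}$$

**Lemma 3.** *We have $0<V(2h)\le CV(h)$ for all $h>0$. The function $U$ has a version that is continuous on $H$, and* (4) *is continuous in $y\in H\setminus\{x\}$. Moreover,*
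$$U(x)\le C\,\frac{v(x)}{|x|^{d}}\quad(x\in H),\qquad U(x)\ge c_R\,\frac{v(x)}{|x|^{d}}\quad(x\in H,\ |x|\le R).\tag{8}$$

*Proof.* **Upper bound.** Fix $h>0$ and let $u=U1_{\{x_d<h\}}$, so that $\|u\|_1=V(h)$. By (1) and (3),
$$|x|\,u(x)\le C\int|z|^{1-d}u(x-z)\,dz\quad\text{a.e.}\tag{9}$$
Put $\kappa(z)=|z|^{1-d}1_{\{|z|<1/(2d)\}}$. Then (9) gives
$$u\le C\|u\|_1+C\,\kappa*u\quad\text{a.e. on }\{|x|\ge1/2\}.$$
Starting from $|x|\ge1$, we can substitute this inequality into itself $d$ times, because each substitution moves the argument by less than $1/(2d)$. Since $\kappa\in L^1$, we obtain
$$u\le C\|u\|_1+C\,\kappa^{*(d+1)}*u\quad\text{a.e. on }\{|x|\ge1\}.$$
Now $\kappa\in L^{(d+1)/d}$, so $\kappa^{*(d+1)}$ is bounded by Young's inequality. Thus $u\le C\|u\|_1$ almost everywhere on $\{|x|\ge1\}$.

Both (9) and $\|u\|_1$ are unchanged when $u$ is replaced by $r^du(r\,\cdot)$. Hence $U\le CV(h)r^{-d}$ almost everywhere on $\{|x|\ge r,\ x_d<h\}$. Taking rational $r,h$ and using the continuity of $V$, we get the upper bound in (8) almost everywhere.

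**Doubling.** Integrating this bound in $\tilde x$ gives $V'(h)\le CV(h)/h$ almost everywhere. As $V$ is locally absolutely continuous, $h^{-C}V(h)$ is nonincreasing. This gives the doubling inequality. It also gives $V>0$, since $V(h)>0$ for large $h$.

**Continuity.** Suppose that $u_1,u_2\in L^1$, and that $u_i$ is essentially bounded outside every neighbourhood of a point $a_i$. Then $u_1*u_2$ is continuous off $a_1+a_2$. To see this, split off the part of $u_i$ in $B(a_i,\varepsilon)$. The convolution of these two parts vanishes outside $B(a_1+a_2,2\varepsilon)$. Each remaining term is the convolution of an $L^1$ function with an $L^\infty$ function, and so is continuous.

This applies to the first integral in (3), and to (4) as a function of $y$. Indeed, at heights below $h$, only the restrictions of $U(z)$ and $z_dN(z)$ to the slab $0<z_d<h$ enter. These restrictions are integrable, and are bounded outside every neighbourhood of $0$. We now take the continuous version of $U$ supplied by (3). The identity in (3) and the upper bound in (8) then hold everywhere on $H$.

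**Lower bound.** Consider the probability densities $\pi_h=U1_{\{z_d<h\}}/V(h)$. By the upper bound and (7),
$$\pi_h(z)\le C|z|^{-d},\qquad\int_{|z|>r}\pi_h(z)\,dz\le Ch/r.\tag{10}$$
So, for a small fixed $\varepsilon\le1/2$, the integral of $U$ over $W=\{w:0<w_d<\varepsilon x_d,\ |w|\le x_d\}$ is at least $V(\varepsilon x_d)/2\ge c\,v(x)$. For $w\in W$, the point $z=x-w$ satisfies $z_d\ge x_d/2$ and $|z|\le2|x|$. By (3) and (1), $x_dU(x)\ge c_R\,x_d|x|^{-d}v(x)$ for $|x|\le R$. ∎

Define the symmetric kernel
$$k(x,y)=\frac{G(x,y)}{v(x)v(y)}=\int\pi_{x_d}(x-w)\,\pi_{y_d}(y-w)\,dw.$$

**Lemma 4.** *For $x,y\in H$,*
$$k(x,y)\le C|x-y|^{-d},\qquad\int_{0<y_d\le x_d}k(x,y)\,dy\le C,\tag{11}$$
*and*
$$\lim_{y\to0}G(x,y)/v(y)=U(x).\tag{12}$$
*In particular, $M$ exists and equals $U/U(e_d)$.*

*Proof.* For each $w$, one of $|x-w|$ and $|y-w|$ is at least $|x-y|/2$. Bound the corresponding factor by (10) and integrate the other. This gives the first inequality.

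In the second inequality, the region $|y-x|>x_d/2$ contributes at most $C$, by the first inequality and (7). In the remaining region, $v(y)\ge c\,v(x)$ by doubling. This region also contributes at most $C$, because (4) gives
$$\int_{0<y_d\le x_d}G(x,y)\,dy\le V(x_d)\int_HU(x-w)\,dw=v(x)^2.$$

For (12), write
$$G(x,y)/v(y)=\int U(x-y+z)\,\pi_{y_d}(z)\,dz.$$
Fix $r<x_d/2$ and let $|y|<r$. By (10), the region $|z|>r$ contributes at most $Cr^{-d}\big(V(x_d)-V(x_d-y_d)\big)$, which tends to $0$ as $y\to0$. The region $|z|\le r$ has $\pi_{y_d}$-mass tending to $1$, and there $x-y+z\in B(x,2r)$. Let $y\to0$ and then $r\to0$, and use the continuity of $U$ at $x$. ∎

## 5. Proof of the Theorem

By Lemma 4, $A$ is minimally thin at $0$ exactly when $P_AU\ne U$. For Borel $g\ge0$ on $H$, put
$$\mathcal Gg(x)=\mathbb E_x\int_0^\tau\frac{g(X_t)}{v(X_t)}\,dt=v(x)\int_Hk(x,y)g(y)\,dy.$$
We use three simple facts, valid for Borel sets $E\subset H$.

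* **(F1)** $P_E\mathcal Gg\le\mathcal Gg$, with equality if $g$ vanishes off $E$. This is the strong Markov property at $T_E$.
* **(F2)** If $g_n$ is a probability density on $H\cap B(0,1/n)$, then $\mathcal Gg_n\to U$ pointwise, by (12). Hence $P_EU\le U$, by (F1) and Fatou's lemma.
* **(F3)** If $E$ is relatively closed in $H$ and $0\le u_1\le u_2$ on $E$, then $P_Eu_1\le P_Eu_2$. Indeed, $X_{T_E}\in E$ on $\{T_E<\tau\}$, by right continuity of paths.

### Proof of (a)

Fix $n\ge1$. Since $\int_{A\cap B(0,1/n)}|y|^{-d}dy=\infty$, there is a set $F=A\cap\{\rho<|y|<1/n\}$ for which $g(y)=|y|^{-d}1_F(y)$ is a probability density. By (8) and the symmetry of $k$,
$$\int\frac{\mathcal Gg}{U}\,g\,dx\le C\iint_{F\times F}k(x,y)|y|^{-d}\,dy\,dx=C\iint_{F\times F,\ y_d\le x_d}k(x,y)\big(|x|^{-d}+|y|^{-d}\big)\,dy\,dx.$$
Where $|y|\ge|x|/2$, the last integrand is at most $Cg(x)k(x,y)$. Its integral over this region is bounded by the second inequality in (11). Where $|y|<|x|/2$, the integrand is at most $Cg(x)g(y)$, by the first inequality in (11). Therefore
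$$\int\frac{\mathcal Gg}{U}\,g\,dx\le C_1,$$
with $C_1$ independent of $n$.

By Markov's inequality and inner regularity, there is a compact set $E\subset F$ with $\int_Eg\ge1/3$ on which $\mathcal Gg\le2C_1U$. Put $g_n=g1_E/\int_Eg$. Then $\mathcal Gg_n\le6C_1U$ on $E$. By (F1)–(F3),
$$\mathcal Gg_n=P_E\mathcal Gg_n\le6C_1P_EU\le6C_1U\quad\text{on all of }H.$$
By (F2), $\mathcal Gg_n\to U$ pointwise and $P_AU\le U<\infty$. Each $g_n$ vanishes off $A$, so dominated convergence and (F1) give
$$P_AU=\lim_nP_A\mathcal Gg_n=\lim_n\mathcal Gg_n=U.\qquad∎$$

### Proof of (b)

Let $a\ge1$ be a Lipschitz constant for $f$. Constants may now depend on $a$.

If $f(0)>0$, the integral in (b) diverges. Also $A$ contains a half-ball centred at $0$, so $A$ is not minimally thin, by (a).

Assume now that $f(0)=0$. Then $x_d\le a|\tilde x|$ on $A$. Hence $|x|\asymp|\tilde x|$ on $A$, and
$$\int_{A\cap\{|\tilde x|<1\}}|x|^{-d}\,dx\asymp\int_{|\tilde x|<1}f(\tilde x)|\tilde x|^{-d}\,d\tilde x.$$
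The set $A\cap\{|\tilde x|<1\}$ is bounded and contains $A\cap B(0,1)$. So if the right side diverges, (a) shows that $A$ is not minimally thin.

Suppose that it converges. Then $g(y)=|y|^{-d}1_{A\cap B(0,2)}(y)$ is integrable. We claim that
$$U\le C(v+\mathcal Gg)\quad\text{on }A.\tag{13}$$
For $|x|\ge1$, this follows from (8). For $x\in A\cap B(0,1)$, put $h=x_d$ and
$$Q=\{y:|\tilde y-\tilde x|<h/(2a),\ h/4<y_d<h/2\}.$$
For $y\in Q$ we have $f(\tilde y)\ge f(\tilde x)-h/2\ge h/2$ and $|y|\le2|x|$. Thus $Q\subset A\cap B(0,2)$, and $g\ge c|x|^{-d}$ on $Q$.

If $y\in Q$ and $w\in H\cap B((\tilde x,0),h/8)$, then both $x-w$ and $y-w$ have last coordinate at least $h/8$ and length at most $2h$. By (4), (8) and doubling, $G(x,y)\ge cV(h)^2h^{-d}$. Since $v\le V(h)$ on $Q$ and $|Q|=ch^d$, we obtain
$$\mathcal Gg(x)\ge\int_Q\frac{G(x,y)}{v(y)}\,g(y)\,dy\ge cV(h)|x|^{-d}\ge cU(x).$$
This proves (13).

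The set $A$ is relatively closed in $H$. So (13), (F3), (F1) and Lemma 2(iv) give $P_AU\le C(v+\mathcal Gg)$ on $H$. Evaluate at $te_d$ with $0<t<1$, and use (8) and (11):
$$\frac{P_AU(te_d)}{U(te_d)}\le Ct^d+C\int_A\Big(\frac{t}{|te_d-y|}\Big)^dg(y)\,dy.$$
For $y\in A$ we have $t\le|t-y_d|+a|\tilde y|\le(1+a)|te_d-y|$. The integrand is therefore at most $(1+a)^dg(y)$, and it tends to $0$ pointwise as $t\to0$. By dominated convergence, the right side tends to $0$. Hence $P_AU\ne U$, and $A$ is minimally thin at $0$. ∎

**Remark.** The proof did not need $M$ to be harmonic or minimal. Both properties follow from (a).

The argument for (F2) works at any stopping time, so the continuous function $U$ is excessive for the killed process. Applying (a) to $H\setminus D$, with $D$ open and relatively compact in $H$, shows that $U$ is harmonic.

For minimality, let $U=u_1+u_2$ with $u_1,u_2$ excessive, and let $0<\lambda<1$. The sets $A_1=\{u_1\ge\lambda U\}$ and $A_2=\{u_2\ge(1-\lambda)U\}$ cover $H$, so one of them satisfies the condition in (a). If $A_1$ does, then $u_1\ge P_{A_1}u_1\ge\lambda P_{A_1}U=\lambda U$, because excessive functions are right-continuous along paths. If $A_2$ does, the same argument gives $u_1\le\lambda U$. Since $\lambda$ is arbitrary, $u_1/U$ is constant.
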